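\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\re}{Re}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\Gamma}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
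\newcommand{\fl}{\mathfrak l}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}
\newcommand{\pb}{\widetilde p^{\,*}}

\begin{document}

\title{Pairings of automorphic distributions\\ over arbitrary rational subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Miller and Schmid defined a pairing of cuspidal automorphic distributions by integration over a subgroup $U\cdot G$, where $U$ is the unipotent radical of a parabolic subgroup $MAU$ and $G\subset M$ is reductive. We allow any rational unipotent group $U$ and any rational reductive group $G$ normalizing it, and determine exactly when the pairing converges: finitely many explicit periods, one for each edge of a polyhedral cone, must vanish. In all cases the pairing twisted by a character continues meromorphically past the trivial character, with at most simple poles along explicit hyperplanes. In general it does not continue to all characters.
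\end{abstract}

\section{Introduction}\label{sec:intro}

Many integral representations of $L$-functions are built in two stages. One takes a Fourier coefficient of a cusp form along a unipotent group $U$, and integrates it over an arithmetic quotient of a reductive group $G$ which normalizes $U$. Miller and Schmid \cite{MS} constructed the analogous pairing for automorphic distributions. They assume that $U$ is the unipotent radical of a rational parabolic subgroup $MAU$ of the ambient group $H$, that $G$ lies in $M$, and that $G$ preserves the Haar measure of $U$. Cusp forms then decay rapidly along $U\cdot G$ \cite{MS2}, and this makes the pairing converge.

The most general convergence theorem of this kind that we know of is due to Beuzart-Plessis \cite[appendix A]{BP}: periods of cusp forms converge absolutely when $H/(U\cdot G)$ is quasi-affine. For certain other subgroups, Sakellaridis and Venkatesh \cite{SV} note that convergence can be obtained by twisting with a sufficiently positive character. In a different direction, Zydor \cite{Zy} has given a convergence criterion for periods of non-cuspidal forms when $U=\{e\}$.

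In this paper we remove the three hypotheses on $U$ and $G$. Cusp forms then need not decay along $U\cdot G$ at all, and convergence can only come from cancellation in the integral over $U$. Our main result, theorem~\ref{main}, gives a necessary and sufficient condition for convergence. It also continues the twisted pairing across the boundary of its domain of convergence. The prototype is the classical relation between long closed horocycles and the pole of a Rankin-Selberg integral \cite{Za}. One might hope for rapid decay of the integrand whenever the pairing converges, or for a continuation to all characters. We show that both fail.

The proof requires the equidistribution, with a rate, of translates of a closed $U$-orbit in a homogeneous space of a group that need not be semisimple. For horospherical subgroups of semisimple groups, rates come from mixing; see Shi \cite{Shi}. Qualitative theorems for more general subgroups, based on Ratner's work, were proved by Shah and Weiss \cite{SW} and by Zhang \cite{Zh}. We prove the estimate we need in section~\ref{sec:equi}. The plan of that proof, to raise the dimension of a measure and then use a spectral gap, is the one of Lindenstrauss, Mohammadi, Wang and Yang \cite{LMWY,LMY}, and its last step goes back to Venkatesh \cite{Ve}. The use of submodularity and of Brascamp-Lieb inequalities for such purposes is due to B\'enard and He \cite{BH1,BH2} and to Lin \cite{Lin}. In our situation no closing lemma or projection theorem is needed.

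\section{Statement of the main theorem}\label{sec:main}

As in \cite{MS}, the groups $G\subset H$ are finite covers of the groups of real points of reductive $\Q$-groups, the inclusion is rational, $H$ has compact center, and $\G\subset H$ is arithmetic. Let $U\subset H$ be a connected unipotent $\Q$-subgroup normalized by $G$. We put $\G_G=\G\cap G$ and $\G_U=\G\cap U$, and fix a character $\psi$ of $U$ which is trivial on $\G_U$ and invariant under conjugation by $G$. Let $Y$ be a generalized real flag variety of $H$. The hypotheses of \cite{MS} are:
\begin{equation}\label{hyp}
\begin{aligned}
\text{a)}\ \ &\text{$U$ is the unipotent radical of a $\Q$-parabolic subgroup $M_UA_UU$;}\\
\text{b)}\ \ &G\subset M_U;\\
\text{c)}\ \ &\text{some orbit $\mathcal O$ of $U\cdot G$ in $Y$ is open;}\\
\text{d)}\ \ &\text{conjugation by $G$ preserves the Haar measure of $U$.}
\end{aligned}
\end{equation}
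We assume only c). It is needed to write down the integrand, and plays no part in the estimates.

Let $\cE\to Y$ be an $H$-equivariant vector bundle and $\tau\in C^{-\infty}(Y,\cE)^\G$ an automorphic distribution. We write $\ell$ and $r$ for left and right translation. Recall that $\tau$ is cuspidal if its average over the unipotent radical of every proper $\Q$-parabolic subgroup vanishes. Fix $\mathfrak o\in\mathcal O$ and a linear form $q$ on the fiber of $\cE$ at $\mathfrak o$, invariant under the stabilizer of $\mathfrak o$ in $U\cdot G$. A distribution section $\sigma$ then pulls back to the scalar distribution
\[
(\pb\sigma)(ug)\ =\ q\big((\ell(ug)^{-1}\sigma)(\mathfrak o)\big)
\]
on $U\cdot G$. If $\ell(u)\sigma=\overline{\psi(u)}\sigma$ for $u\in U$, then $\pb\sigma$ can be restricted to $G$, and is determined by that restriction. This applies to $A_\psi\tau=\int_{U/\G_U}\psi(u)\,\ell(u)\tau\,du$. Here, and in all similar averages, the invariant measure has mass one. For $\phi\in C_c^\infty(G)$, the integrand of the pairing is
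\begin{equation}\label{Fdef}
F_\phi(g)\ =\ \int_G\phi(g_1)\,(\pb A_\psi\tau)(gg_1)\,dg_1\,,\qquad F_\phi\in C^\infty(\G_G\backslash G)\,.
\end{equation}

Let $\fa$ be the Lie algebra of the maximal $\Q$-split central torus of the identity component of $G$. We suppose that $G$ centralizes $\fa$. This is automatic if $G$ is Zariski connected, and can always be arranged by passing to a subgroup of finite index. Each $\nu\in\fa_\C^*$ determines a character $\chi_\nu=e^{\nu\circ\log}$ of $G$, where $\log:G\to\fa$ is the homomorphism which is trivial on $\G_G$ and inverse to $\exp$ on $\exp\fa$.

Fix a rational representation $H\to SL(N,\R)$ with finite kernel, such that $\G$ preserves $\Z^N$. We set
\begin{equation}\label{cone}
\cC\ =\ \{X\in\fa\mid \tr(X|W)\ge0\ \text{ for all rational $(\fa+\fu)$-stable }W\subset\R^N\}.
\end{equation}
This is a rational polyhedral cone which contains no line. Let $X_1,\dots,X_m$ be generators of its edges; $m=0$ if $\cC=\{0\}$.

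For $X\in\cC$, consider all vectors, in all algebraic representations of $SL(N)$, that are annihilated by $X$ and by $\fu$. Let $\fl_X$ be the Lie algebra of their common stabilizer. We shall see that $\fl_X$ belongs to a connected subgroup $L_X\subset H$, generated by conjugates of $U$, in which $\G\cap L_X$ is a lattice. In particular $\psi$ has at most one extension to a character $\psi_X$ of $L_X$. For cuspidal $\tau$ we define
\begin{equation}\label{tauX}
\tau_X\ =\ \int_{L_X/(\G\cap L_X)}\psi_X(l)\,\ell(l)\tau\,dl
\end{equation}
if $\psi_X$ exists and is trivial on $\G\cap L_X$, and $\tau_X=0$ otherwise. The integral converges weakly, because cusp forms are bounded.

\begin{thm}\label{main}
There exists $\delta>0$, independent of $\cE$ and $\tau$, such that the following holds for every cuspidal $\tau$.

{\rm a)} If $\re\nu(X_i)>0$ for $1\le i\le m$, then for all $\phi\in C_c^\infty(G)$,
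\begin{equation}\label{pairing}
\int_{\G_G\backslash G}F_\phi(g)\chi_\nu(g)\,dg\ =\ \cP(\tau,\nu)\int_G\phi(g)\chi_{-\nu}(g)\,dg\,.
\end{equation}
The integral converges absolutely, and $\cP(\tau,\nu)$ does not depend on $\phi$.

{\rm b)} The function $\nu(X_1)\cdots\nu(X_m)\,\cP(\tau,\nu)$ extends holomorphically to the tube
\[
\{\nu\in\fa^*_\C\mid \re\nu(X_i)>-\delta\ \text{ for }1\le i\le m\}\,.
\]

{\rm c)} The functions $F_\phi$ are all integrable over $\G_G\backslash G$ if and only if
\begin{equation}\label{crit}
\pb\tau_{X_i}\ =\ 0\qquad\text{for }1\le i\le m\,.
\end{equation}
In that case {\rm(\ref{pairing})} holds, with absolute convergence, on the whole tube in {\rm b)}. In particular $\int_{\G_G\backslash G}F_\phi\,dg$ has the same value for all $\phi$ of total integral one.
\end{thm}

Miller and Schmid also treat distributions on a product $H=H_1\times H_2$ that are cuspidal only with respect to $H_1$. For these we have the following complement. It includes the case $H_1=H$.

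\begin{thm}\label{partial}
Suppose that $\tau$ is cuspidal with respect to $H_1$ and that $G\to H_1$ has finite kernel. Define $\cC$ and the $X_i$ by means of the projections of $G$ and $U$ to $H_1$. Then {\rm(\ref{pairing})} holds, with absolute convergence, when all the $\re\nu(X_i)$ are sufficiently large. If $\cC=\{0\}$, then $F_\phi$ decays rapidly on Siegel sets. This is the case whenever $G$ preserves the Haar measure on the projection of $U$.
\end{thm}

Under (\ref{hyp}a,b), $U$ is a product of unipotent radicals in the two factors, and $M_U$ preserves the measure on each. Thus the decay and convergence assertions of \cite{MS} belong to the case $\cC=\{0\}$. So do the subgroups with quasi-affine quotient, by lemma~\ref{hull}, and in that case our results add little to \cite{MS2,BP}. When $\cC\ne\{0\}$, no estimate on absolute values can prove convergence; see remark~\ref{absolute}.

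Informally, $F_\phi(\exp(-X)g)$ is very small unless $X$ is close to $\cC$. As $X$ goes to infinity inside a face of $\cC$, it approaches a period over the larger group $L_X$, exponentially fast. These periods cause the poles in b), and they are the only obstruction to convergence. We do not compute $\delta$, and we do not extend b) and c) to partially cuspidal distributions.

We conclude with two examples. In the first, $H=SL(4,\R)$, $Y$ is the full flag variety, $U$ is the unipotent radical of the parabolic subgroup of type $(1,2,1)$, $\psi(u)=e^{2\pi i(u_{12}+u_{34})}$, and $G=\{\diag(t,t,t^{-1},t^{-1})\}$. Conditions (\ref{hyp}a,c) hold, while (\ref{hyp}b,d) fail. The matrix $X=\diag(1,1,-1,-1)$ forms an $\mathfrak{sl}_2$-triple with $e_{13}+ce_{24}\in\fu$ and $e_{31}+c^{-1}e_{42}$, for every $c\neq0$. Hence $\cC=\R_{\ge0}X$, and $\fl_X$ contains these triples. It therefore contains $e_{42}$, so $e_{12}=[e_{14},e_{42}]$ is a commutator in $\fl_X$, and $\psi$ does not extend. The pairing converges for every cuspidal $\tau$.

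In the second, $H=SL(2,\R)^k$ with $k=2$ or $3$, $Y=(\mathbb{RP}^1)^k$, $G$ is the diagonal torus of $SL(2,\R)$, embedded diagonally, $\psi=1$, and
\begin{equation}\label{ex}
U\ =\ \left\{\left(\left(\begin{smallmatrix}1&x_1\\0&1\end{smallmatrix}\right),\dots,\left(\begin{smallmatrix}1&x_k\\0&1\end{smallmatrix}\right)\right)\ \middle|\ x_1+\dots+x_k=0\right\}.
\end{equation}
Take $\G=SL(2,\Z)^k$, and let $\tau$ be the $k$-th tensor power of the boundary distribution of Ramanujan's cusp form $\Delta$. In section~\ref{sec:sharp} we show that the pairing diverges for $k=2$. For $k=3$ it converges, but $F_\phi$ does not decay rapidly, and $\cP(\tau,\nu)$ has no meromorphic continuation to $\fa^*_\C$.

\section{Smoothing the integrand}\label{sec:smooth}

We first check that the smoothing procedure of \cite[\S3]{MS} needs only (\ref{hyp}c). Fix $\phi_U\in C_c^\infty(U)$ of total integral one. The map $(u,g)\mapsto ug\mathfrak o$ is a submersion. Integration along its fibers therefore gives a smooth $\cE^*$-valued density $\omega$ on $Y$, depending continuously on $\phi$, such that
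\[
\langle\sigma,\omega\rangle\ =\ \int_G\int_U\phi(g_1)\,\phi_U(u)\,\overline{\psi(u)}\,(\pb\sigma)(ug_1)\,du\,dg_1
\]
for all $\sigma\in C^{-\infty}(Y,\cE)$. If $\ell(u)\sigma=\overline{\psi(u)}\sigma$ for $u\in U$, the $G$-invariance of $\psi$ shows that
\begin{equation}\label{sm1}
\langle\ell(g^{-1})\sigma,\omega\rangle\ =\ \int_G\phi(g_1)\,(\pb\sigma)(gg_1)\,dg_1\qquad(g\in G).
\end{equation}
The function $\Phi(h)=\langle\ell(h^{-1})\tau,\omega\rangle$ is a smooth automorphic form. Taking $\sigma=A_\psi\tau$ in (\ref{sm1}), we find
\begin{equation}\label{sm2}
F_\phi(g)\ =\ \int_{U/\G_U}\psi(u)\,\Phi(u^{-1}g)\,du\,.
\end{equation}
We let $F_{X,\phi}$ denote the function (\ref{sm1}) for $\sigma=\tau_X$. Thus $\pb\tau_X=0$ if and only if $F_{X,\phi}=0$ for all $\phi$.

Let $\|h\|$ be the larger of the operator norms of $h$ and $h^{-1}$, and let $\lambda(h)$ be the length of a shortest nonzero vector of $h\Z^N$. If $\tau$ is cuspidal, $\Phi$ decays faster than any power of $\|h\|$ on rational translates of Siegel sets, with bounds that are continuous in $\omega$; see \cite{MS2} and \cite[\S4]{MS}. The function $\lambda(h^{-1})$ is left $\G$-invariant and at least $\|h\|^{-1}$. Hence
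\begin{equation}\label{cusp}
|\Phi(h)|\ \le\ C_p(\phi)\,\lambda(h^{-1})^p\qquad(h\in H,\ p\ge0),
\end{equation}
with continuous seminorms $C_p$. The same holds for the right derivatives of $\Phi$. In the partially cuspidal case, \cite[theorem 5.13]{MS2} gives instead
\begin{equation}\label{cusp2}
|\Phi(h_1,h_2)|\ \le\ C_p(\phi)\,\lambda(h_1^{-1})^p\,\|h_2\|^{p_0}\,,
\end{equation}
where $\lambda$ now refers to $H_1$, and $p_0$ is independent of $p$.

\section{The cone and its subgroups}\label{sec:cone}

Let $\ft\supset\fa$ be the Lie algebra of a maximal $\Q$-split torus of $G$. Define $\cC(\ft)\subset\ft$ as in (\ref{cone}), with $\ft$ in place of $\fa$.

\begin{lem}\label{cones}
{\rm a)} The cones $\cC$ and $\cC(\ft)$ are rational polyhedral and contain no line.

{\rm b)} For $X\in\fa$, the minimum of $\tr(X|W)$ over the subspaces in {\rm(\ref{cone})} is attained at a $\fg$-stable subspace.

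{\rm c)} Averaging over the rational Weyl group of $G$ maps $\cC(\ft)\setminus\{0\}$ into $\cC\setminus\{0\}$.
\end{lem}

\begin{proof}
The linear forms $\tr(\,\cdot\,|W)$ are sums of weights, so only finitely many occur. There is a complete rational flag stable under $\ft+\fu$. If $X$ and $-X$ lie in either cone, $X$ has trace zero on each member of the flag, so $X=0$. This proves a).

Since $\tr(X|W+W')+\tr(X|W\cap W')=\tr(X|W)+\tr(X|W')$, there is a largest minimizing subspace. It is preserved by the rational points of the Zariski identity component of $G$. These are Zariski dense in that component, which proves b).

The average in c) lies in $\fa\cap\cC(\ft)$, because $\cC(\ft)$ is convex and Weyl invariant. It is nonzero by a), and lies in $\cC$ by b).
\end{proof}

\begin{lem}\label{nondiv}
There exist $C_0,\alpha>0$ such that for all $X\in\cC$ and $\epsilon>0$, the set $\{u\in U/\G_U\mid\lambda(\exp(X)u)<\epsilon\}$ has measure at most $C_0\epsilon^\alpha$.
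\end{lem}

\begin{proof}
We use the following case of \cite[theorem 5.2]{KM98}. Let $h$ be a polynomial map from a Euclidean space to $SL(N,\R)$, and $B$ a ball. Suppose $\sup_{x\in B}\|h(x)w\|\ge\rho>0$ for every nonzero decomposable $w\in\bigwedge\Z^N$. Then $\{x\in B\mid\lambda(h(x))<\epsilon\}$ has measure at most $C\epsilon^\alpha$, where $C$ and $\alpha$ depend only on $N$, $B$, $\rho$ and the degree of $h$. We take $h(x)=\exp(X)\exp(x)$, and a ball $B\subset\fu$ whose exponential covers $U/\G_U$.

Given $w$, there is a weight $\beta$ of $\fa$, with $\beta(X)\ge0$, such that the component $(uw)_\beta$ is not identically zero on $U$. Otherwise, consider the orbit of $[w]$ in the Grassmannian under the $\Q$-split solvable group with Lie algebra $\fa+\fu$. Its Zariski closure involves only negative eigenvalues of $X$. It contains a rational fixed point \cite[proposition 15.2]{Bo}, contrary to (\ref{cone}).

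Now $(\exp(x)w)_\beta$ is a nonzero polynomial of bounded degree, whose coefficients are rational with bounded denominators. Its supremum on $B$ is therefore bounded below independently of $w$, and $\exp X$ does not shrink it.
\end{proof}

A subgroup of $SL(N)$ is called observable if it is the stabilizer of a vector in an algebraic representation. Equivalently, its homogeneous space is quasi-affine; equivalently, each of its representations embeds into a representation of $SL(N)$ \cite{BHM}. Reductive groups, groups without nontrivial characters, and identity components of observable groups are observable. The stabilizer used to define $\fl_X$ is the smallest observable group whose Lie algebra contains $X$ and $\fu$. It is therefore connected and contained in the algebraic group underlying $H$. By the face of $X$ we mean the smallest closed face of $\cC$ containing $X$.

\begin{lem}\label{hull}
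Let $X\in\cC\setminus\{0\}$, $\fl=\fl_X$ and $L=L_X$.

{\rm a)} $\fl$ is rational and contains the face of $X$.

{\rm b)} In every algebraic representation $V$ of $L$, the eigenvalues of $X$ on $V^U$ are nonnegative, and the kernel of $X$ on $V^U$ is $V^L$.

{\rm c)} $\fl=\fs\ltimes\fr$, where $\fr$ belongs to the unipotent radical and $\fs\neq0$ is semisimple without compact factors. The group $\G\cap L$ is a lattice, and $\fu$ generates $\fl$ as an ideal.

{\rm d)} The ideal $\fl_\infty$ generated by $\fs$ is rational and perfect, and $\fl=\fl_\infty+\fu$.

{\rm e)} Let $K\supset\R$ be a field, $Z$ a proper subspace of $\fl\otimes K$ containing $\fu$, and $z\in\bigwedge\fl\otimes K$ its Pl\"ucker vector. For some $u\in U$, the vector $uz$ has a nonzero component with positive eigenvalue under $X$.

{\rm f)} $\tr(\ad X|\fu)>0$, and $U\cdot G$ is not observable.
\end{lem}

\begin{proof}
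Let $v\ne0$ be a rational $U$-fixed vector of $\fa$-weight $\beta$ in a representation of $SL(N)$, and let $X'\in\cC$. By lemma~\ref{nondiv} and Mahler's criterion, for $t\geq 0$ we can write $\exp(tX')u_t=k_t\gamma_t$, with $u_t\in U$, $k_t$ bounded, and $\gamma_t\in SL(N,\Z)$. Then $e^{t\beta(X')}v=k_t\gamma_tv$ stays away from zero. Thus $\beta\ge0$ on $\cC$. The vectors annihilated by $X$ and $\fu$ are spanned by those $v$ for which $\beta(X)=0$, and such a $\beta$ vanishes on the face of $X$. This proves a). It also proves b), since $L$ is observable.

Apply b) to a representation on which $U$ acts trivially, and to its dual. It follows that $L$ acts trivially. Hence $L$ has no nontrivial algebraic characters, and is generated by the conjugates of $U$. This gives c), in view of the theorem of Borel and Harish-Chandra. The ideal $\fl_\infty$ is the last term of the lower central series, so it is rational. It is perfect, since $[\fl_\infty,\fl_\infty]$ is an ideal containing $\fs$. A proper subalgebra of the nilpotent algebra $\fl/\fl_\infty$ lies in a proper ideal, and d) follows.

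For e), let $V=\bigwedge\fl$. Let $V'\subset V$ consist of the vectors whose $U$-orbit has no component with positive eigenvalue, and $V''$ of the vectors annihilated by $\fl_\infty$. As $\fl_\infty$ is perfect, it annihilates no nonzero vector of $V/V''$. The image of $V'$ in $V/V''$ is stable under $X$ and $U$. If nonzero, it would contain a $U$-fixed eigenvector with eigenvalue $\le0$, which would be $L$-fixed by b). Hence $V'\subset V''$. So if e) fails, $Z$ is $\fl_\infty$-stable. By d), the $\fl_\infty$-module generated by $\fu$ is an ideal, hence equal to $\fl$. Thus $Z$ is not proper, a contradiction.

Finally, $\fu$ is not an ideal of $\fl$, by c). Applying b) to the line $\bigwedge^{\dim\fu}\fu\subset\bigwedge\fl$ gives the first part of f). If $U\cdot G$ were observable, it would contain $L$, and $\fu$ would be an ideal of $\fl$.
\end{proof}

\section{Equidistribution}\label{sec:equi}

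In this section we fix $X\in\cC\setminus\{0\}$, and write $L=L_X$, $\Lambda=\G\cap L$, $n=\dim L$ and $a_t=\exp(tX)$. Let $\cM$ be the set of $U$-invariant probability measures $\mu$ on $L/\Lambda$ such that
\begin{equation}\label{tight}
(a_t\mu)\{\lambda<\epsilon\}\ \le\ C_0\epsilon^\alpha\qquad(t\ge0,\ \epsilon>0).
\end{equation}
Note that $a_t\cM\subset\cM$ for $t\ge0$. For a function $f$ on $L/\Lambda$, let $\|f\|_k$ be the largest supremum norm of its derivatives of order at most $k$ along a basis of $\fl$.

\begin{prop}\label{equi}
There exist $C,\delta_0>0$ and $k\geq 1$ such that for all $\mu\in\cM$, $t\ge0$ and smooth $f$,
\[
\Big|\int f\,d(a_t\mu)-\int_{L/\Lambda}f\,dx\Big|\ \le\ Ce^{-\delta_0t}\,\|f\|_k\,.
\]
\end{prop}

We begin with the spectral input. For $g\in L$, let $\Xi(g)$ be the smallest of the norms of $\Ad g$ on the simple factors of $\fl/\fr$. For a vector $v$ in a unitary representation $\pi$, put $\|v\|_{(k)}^2=\sum_D\|\pi(D)v\|^2$, the sum being over the monomials of degree at most $k$ in a basis of $\fl$.

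\begin{lem}\label{spectral}
Let $\pi$ be the representation of $L$ on the orthogonal complement of the $L_\infty$-invariants in $L^2(L/\Lambda)$. There exist $C,\theta>0$ and $k$ such that
\begin{equation}\label{coeff}
|\langle\pi(g)v,w\rangle|\ \le\ C\,\Xi(g)^{-\theta}\,\|v\|_{(k)}\|w\|_{(k)}\,.
\end{equation}
\end{lem}

\begin{proof}
Let $R'$ be the normal subgroup with Lie algebra $\fr'=\fr\cap\fl_\infty$. Consider first the $R'$-fixed vectors. The group $L/R'$ is the product of a unipotent group and the semisimple group $L_\infty/R'$, and the image of $\Lambda$ contains a product of lattices. The action of a connected Lie group on the functions of mean zero on its quotient by a lattice has no almost invariant vectors \cite{BC}. So $L_\infty/R'$ has none in our space. Its irreducible representations are tensor products. Hence the space splits into finitely many $L$-invariant pieces, on each of which some simple factor has no almost invariant vectors. For such a representation of a noncompact simple group with finite center, (\ref{coeff}) is known \cite{Co}, \cite[\S3]{KM99}. The remaining factors of $g$ commute with that simple factor, and do not affect the estimate.

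It remains to prove (\ref{coeff}) for representations without $R'$-fixed vectors. We do so for all of them, with uniform constants, by induction on $\dim\fr'$; the argument is that of Howe and Moore \cite{HM}. By direct integral decomposition we may take $\pi$ irreducible. Let $\fz\subset\fr'$ be a minimal nonzero ideal of $\fl$. Then $[\fr,\fz]=0$ by Engel's theorem. If $\exp\fz$ acts trivially, we pass to the quotient. Otherwise there are two cases.

Suppose $\fz$ is central. As $\fl_\infty$ is perfect, $\fr'/[\fr',\fr']$ has no $\fs$-invariants, so $\fz\subset[\fr',\fr']$. Since $\exp\fz$ acts by a nontrivial character, $\pi|_{R'}$ has no finite dimensional subrepresentation. Therefore $\pi\otimes\bar\pi$ has no $R'$-fixed vectors. It is trivial on $\exp\fz$, and the inductive estimate for $v\otimes\bar v$ and $w\otimes\bar w$ gives (\ref{coeff}).

Suppose $\fz$ is not central, so that $\fz^*$ is a nontrivial irreducible $\fs$-module. Let $Q$ be the spectral measure of $\pi|_{\exp\fz}$. It is carried by $\fz^*\setminus\{0\}$. Put $\Omega_g=\{\zeta\ne0\mid |g\zeta|\le|\zeta|\}$. As $g$ maps the complement of $\Omega_g$ into $\Omega_{g^{-1}}$,
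\[
|\langle\pi(g)v,w\rangle|\ \le\ \|Q(\Omega_g)v\|\,\|w\|+\|v\|\,\|Q(\Omega_{g^{-1}})w\|\,.
\]
Sobolev's inequality for $l\mapsto Q(\Omega_g)\pi(l)v$, on a small ball $O$ about the identity, gives
\[
\|Q(\Omega_g)v\|^2\ \ll\ \|v\|_{(k)}^2\ \sup_{|\zeta|=1}\vol\{l\in O\mid l\zeta\in\Omega_g\}\,.
\]
The functions $l\mapsto gl\zeta$ lie in a fixed finite dimensional space of real analytic functions. By irreducibility, their suprema on $O$ are $\gg\|g|_{\fz^*}\|$. The volume is therefore bounded by a negative power of this norm \cite[\S3]{KM98}, and hence of $\Xi(g)$.
\end{proof}

Our next aim is to show that $a_t\mu$ has almost full dimension at a suitable scale. Lift $\mu\in\cM$ to a right $\Lambda$-invariant measure $\tilde\mu$ on $L$. For a symmetric convex body $E\subset\fl$, set
\[
\mu_x(E)=\tilde\mu(\exp(E)x)\,,\qquad D(E)=D_\mu(x,E)=\log\frac{\mu_x(E)}{\vol E}\,.
\]
We regard $D(E)$ as a random variable, with $x$ distributed according to $\mu$. Let $T$ be a large parameter and $B_i\subset\fl$ the ball of radius $e^{-iT}$. For random variables depending on $T$ and $\mu$, we write $P\preceq P'$ if for every $\epsilon>0$ there exists $c>0$ such that
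\[
\operatorname{Prob}(P>P'+\epsilon T)\ \le\ e^{-cT}
\]
for all large $T$, uniformly in $\mu\in\cM$. This relation is transitive, and compatible with finite sums and positive multiples.

\begin{lem}\label{density}
Let $i\ge2$, and let $E,E'$ be symmetric convex bodies between $B_{2i-1}$ and $B_i$. Uniformly in $E$ and $E'$:

{\rm a)} if $E\subset E'$, then $D(E')\preceq D(E)\le D(E')+\log(\vol E'/\vol E)$;

{\rm b)} $0\preceq D(E)$;

{\rm c)} $D(E)+D(E')\preceq D(E\cap E')+D(E+E')$;

{\rm d)} $D(B_{i+1})\preceq D(B_{i+1}+(\fu\cap B_i))$;

{\rm e)} $D(B_i)\preceq niT$.
\end{lem}

\begin{proof}
For vectors in a bounded multiple of $B_i$, the nonlinear terms of the Campbell-Hausdorff formula lie in $o(1)B_{2i-1}$. We use two further remarks. First, an integral over $(L\times\dots\times L)/\Lambda$ may be computed by letting any one variable range over $L/\Lambda$ and the others over $L$. Second,
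\begin{equation}\label{cell}
\int_S\frac{d\tilde\mu(x)}{\mu_x(E)}\ \le\ 1\qquad\text{if $S\subset\exp(E)x$ for all $x\in S$.}
\end{equation}

In a), the second inequality is trivial. Cover $E'$ by $O(\vol E'/\vol E)$ translates of $\frac14E$. By the two remarks,
\[
\int\frac{\mu_x(E')}{\mu_x(E)}\,d\mu(x)\ =\ \int d\mu(y)\int_{\exp(E')y}\frac{d\tilde\mu(x)}{\mu_x(E)}\ \ll\ \frac{\vol E'}{\vol E}\,.
\]
Markov's inequality gives a). The argument also applies to bounded multiples of the bodies, so bounded dilations can be ignored from now on. Using Haar measure for $y$, and $\frac14E$ in place of $E'$, we get $\int e^{-D(E)}d\mu\ll1$ in the same way. This gives b).

For c), write $E_-=E\cap E'$ and $E_+=E+E'$. Then
\[
\int\frac{\mu_x(E)\,\mu_x(E')}{\mu_x(4E_-)\,\mu_x(4E_+)}\,d\mu(x)
=\int d\mu(y)\int_L d\tilde\mu(z)\int_{S}\frac{d\tilde\mu(x)}{\mu_x(4E_-)\,\mu_x(4E_+)}\,,
\]
where $S=\exp(E)y\cap\exp(E')z$. For $x\in S$ we have $S\subset\exp(4E_-)x$ and $z\in\exp(2E_+)y\subset\exp(4E_+)x$. By (\ref{cell}), the innermost integral is at most $1/\mu_y(2E_+)$, and it vanishes unless $z\in\exp(2E_+)y$. So the whole expression is at most $1$. Also $\vol E_-\vol E_+\asymp\vol E\vol E'$, as one sees by replacing $E$ and $E'$ with their John ellipsoids and diagonalizing these simultaneously. This proves c).

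For d), choose $\gg e^{T\dim\fu}$ points $v_j\in\fu\cap B_i$ at mutual distances at least $4e^{-(i+1)T}$. The sets $\exp(v_j)\exp(B_{i+1})x$ are disjoint. They have equal measure by $U$-invariance, and lie in $\exp(2B_{i+1}+(\fu\cap B_i))x$. Comparing volumes gives d).

Finally, the injectivity radius at $x$ is $\gg\lambda(x)^N$. By (\ref{tight}), $\mu_x(B_i)\le1$ outside a set of exponentially small measure, which gives e).
\end{proof}

The next lemma is the finiteness criterion for Brascamp-Lieb inequalities, with the proof of \cite{BCCT}, in a form suited to the relation $\preceq$.

\begin{lem}\label{BL}
Let $V$ be a finite dimensional vector space over a field. Let $d$ assign a random variable to each subspace, so that $d(0)=0$, $d(W)\preceq d(W')$ for $W\subset W'$, and
\[
d(W\cap W')+d(W+W')\ \preceq\ d(W)+d(W')
\]
for all $W,W'$. Suppose that finitely many subspaces $W_j$ and numbers $c_j\ge0$ satisfy
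\begin{equation}\label{BLhyp}
\textstyle\sum_jc_j\dim\big((W_j+Z)/Z\big)\ \ge\ \codim Z\qquad\text{for all subspaces }Z\subset V.
\end{equation}
Then $d(V)\preceq\sum_jc_jd(W_j)$.
\end{lem}

\begin{proof}
We argue by induction on $\dim V$, the case $V=0$ being trivial. The conditions on $(c_j)$ define a polyhedron in the positive orthant. Each of its points dominates a convex combination of vertices, so we may suppose $(c_j)$ is a vertex.

Suppose equality holds in (\ref{BLhyp}) for some $Z\ne0,V$. Subtracting this equality shows that the hypothesis holds for the subspaces $W_j\cap Z$ of $Z$. It also holds for the subspaces $(W_j+Z)/Z$ of $V/Z$. By induction,
\[
d(Z)\preceq\textstyle\sum_jc_jd(W_j\cap Z)\,,\qquad d(V)-d(Z)\preceq\sum_jc_j\big(d(W_j+Z)-d(Z)\big).
\]
Add these and use submodularity.

If there is no such $Z$, then at most one nontrivial constraint (\ref{BLhyp}) is active at our vertex. So only one $c_j$ is nonzero. Taking $Z=W_j$ and $Z=0$ shows that $W_j=V$ and $c_j\ge1$.
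\end{proof}

\begin{lem}\label{dimension}
For every $\eta>0$ there exist $\kappa,c>0$ with the following property. Let $t$ be large, $\rho=e^{-\kappa t}$, and let $B(\rho)\subset\fl$ be the ball of radius $\rho$. Then for all $\mu\in\cM$, the set of $x$ with $(a_t\mu)_x(B(\rho))>\rho^{n-\eta}$ has $a_t\mu$-measure at most $e^{-ct}$.
\end{lem}

\begin{proof}
Rescale $X$ so that its positive eigenvalues on $\bigwedge\fl$ are at least $3n$. Let $M$ be an integer bounding the absolute values of the eigenvalues of $\ad X$, and $W_s\subset\fl$ the sum of the eigenspaces with eigenvalue $\le s$. The matrix entries of $U$ on $\bigwedge\fl$ lie in a space of polynomials on $\fu$, of some finite dimension $b$. Put $J=(M+2)b$.

Let $u_1,\dots,u_J$ be random elements of $U$, independent of each other and of $x$, whose logarithms are uniformly distributed in a fixed cube. Let $K$ be the field of real rational functions of their coordinates. We can also view the $u_j$ as generic points of $U$ over $K$. A subspace $W\subset\fl\otimes K$ specializes, almost surely, to a random subspace of $\fl$. For $i\ge5$ we put
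\[
E_i(W)=B_{i+1}+(W\cap B_i)\,,\qquad d_i(W)=D(B_{i+1})-D(E_i(W))\,.
\]

We claim that $d_i$ satisfies the hypotheses of lemma~\ref{BL}. Any two subspaces $W,W'$ are carried to coordinate subspaces by some $g\in GL(\fl\otimes K)$. The set where a nonzero polynomial is smaller than $\epsilon$ has measure at most a power of $\epsilon$, so $\log\|g^{\pm1}\|\preceq0$. Consequently $E_i(W)\cap E_i(W')$ and $E_i(W)+E_i(W')$ agree with $E_i(W\cap W')$ and $E_i(W+W')$, up to dilation by a factor $R\geq1$ with $\log R\preceq0$. Such dilations are negligible by lemma~\ref{density}a), and the claim follows from parts a) and c) of that lemma. Parts a) and d) also give
\begin{equation}\label{dbounds}
0\preceq d_i(W)\preceq nT\,,\qquad d_i(\fu)\preceq0\,.
\end{equation}

Next we verify (\ref{BLhyp}) for a suitable family. Let $Z\subset\fl\otimes K$ have Pl\"ucker vector $z$, and let $\wt(z)$ be the largest eigenvalue of $X$ occurring in $z$. It is the sum of the jumps of the filtration $Z\cap W_s$, counted with multiplicity. Since $\tr\ad X=0$,
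\[
\int_{-M}^M\dim\big((W_s+Z)/Z\big)\,ds\ =\ M\codim Z+\wt(z)\,.
\]
The integrand is nondecreasing and at most $\codim Z$. Let $\sum_s$ denote summation over the integers $-M\le s<M$. If $\wt(z)>0$, it follows that
\[
\textstyle\sum_s\dim\big((W_s+Z)/Z\big)\ \ge\ (M-1)\codim Z+3n\ \ge\ (M+2)\codim Z\,.
\]
Suppose $Z$ is proper and contains $\fu$. A nonzero polynomial in our $b$-dimensional space, even with coefficients in $K$, cannot vanish at $b$ of the generic points $u_j$, because the evaluation determinant is a nonzero element of $K$. So by lemma~\ref{hull}e), $\wt(u_jz)>0$ for at least $J-b$ indices $j$. Hence
\[
\frac1J\sum_j\sum_s\dim\big((u_j^{-1}W_s+Z)/Z\big)\ \ge\ (M+1)\codim Z\,.
\]
If we add the term $(M+1)n\dim((\fu+Z)/Z)$ on the left, this holds for every $Z$. Lemma~\ref{BL} and (\ref{dbounds}) now give
\begin{equation}\label{gain}
(M+1)\,d_i(\fl)\ \preceq\ \frac1J\sum_j\sum_sd_i(u_j^{-1}W_s)\,.
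\end{equation}

We now follow the effect of $a=a_T$. Let $i\ge i_0=3M+5$; this ensures that the bodies compared below fit the hypothesis of lemma~\ref{density}. Let $u$ be one of the $u_j$, and $E=\Ad(au)^{-1}B_i$. Since $\mu$ is $U$-invariant and $L$ is unimodular,
\[
D_{a\mu}(aux,B_i)\ =\ D_\mu(x,E)\,.
\]
Up to bounded dilations, $B_{i+M}\subset E\subset B_{i-M}$ and $u^{-1}W_s\cap B_{i+s}\subset E$. Apply lemma~\ref{density}c) to $B_{i+s+1}$ and $E\cap B_{i+s}$. Their sum contains $E_{i+s}(u^{-1}W_s)$ up to a bounded dilation, so
\[
D(E\cap B_{i+s})+d_{i+s}(u^{-1}W_s)\ \preceq\ D(E\cap B_{i+s+1})\,.
\]
Summing over $s$ gives
\begin{equation}\label{slice}
D_{a\mu}(aux,B_i)\ \preceq\ D(B_i)+\sum_{s=0}^{M-1}d_{i+s}(\fl)-\sum_{s=-M}^{M-1}d_{i+s}(u^{-1}W_s)\,.
\end{equation}

Fix a large integer $I$ and put $\Psi_\mu(x)=\sum_iD_\mu(x,B_i)$, summed over $i_0\le i<i_0+2I$. We sum (\ref{slice}) over this range. By (\ref{dbounds}), replacing each $d_{i+s}$ by $d_i$ changes the total by at most $3M^2nT$, in the sense of $\preceq$. Averaging over $j$ and using (\ref{gain}), we obtain
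\[
\frac1J\sum_j\Psi_{a\mu}(au_jx)\ \preceq\ \Psi_\mu(x)-\big(D(B_{i_0+2I})-D(B_{i_0})\big)+3M^2nT\,.
\]
By lemma~\ref{density}a) and e), $\Psi_\mu\preceq2I\,D(B_{i_0+2I})$ and $D(B_{i_0})\preceq ni_0T$. Thus
\begin{equation}\label{drift}
\frac1J\sum_j\Psi_{a\mu}(au_jx)\ \preceq\ \Big(1-\frac1{2I}\Big)\Psi_\mu(x)+C_1T\,,
\end{equation}
where $C_1=3M^2n+ni_0$ does not depend on $I$.

The average in (\ref{drift}) can be replaced by a single term. Indeed, let $P(x)$ be the probability, for given $x$, that $\Psi_{a\mu}(au_1x)$ exceeds the right hand side by more than $\epsilon T$. By independence, $\int P^J\,d\mu\le e^{-cT}$, and so $\int P\,d\mu\le e^{-cT/J}$.

The point $au_1x$ is distributed according to $a\mu\in\cM$, so we can iterate. Initially $\Psi_\mu\preceq2In(i_0+2I)T$. After a number $j_0$ of steps depending only on $I$ and the fixed data, we reach $\Psi_{a^{j_0}\mu}\preceq4IC_1T$. By lemma~\ref{density}a) and b), this implies $D_{a^{j_0}\mu}(x,B_{i_0+I})\preceq4C_1T$. Choose $I$ with $\eta(i_0+I)>4C_1+1$, and put $T=t/j_0$, $\kappa=(i_0+I)/j_0$.
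\end{proof}

\begin{proof}[Proof of proposition \ref{equi}]
Averaging over the closed orbits of $L_\infty$ does not increase $\|f\|_k$. The average of $f$ is a function on $L/L_\infty\Lambda$, on which $U$ acts transitively by lemma~\ref{hull}d). For such a function the two integrals agree. We may therefore suppose that $f$ is orthogonal to the $L_\infty$-invariants.

By lemma~\ref{hull}c), some one-parameter subgroup $u(y)$ of $U$ projects nontrivially to every simple factor. Then $\Xi(u(y))\gg1+|y|$. For $R\geq1$ put $f_R(x)=R^{-1}\int_0^Rf(u(y)x)\,dy$. This function has the same integral as $f$ against $a_t\mu$. We have $\|f_R\|_1\ll R^n\|f\|_1$, and lemma~\ref{spectral} gives $\|f_R\|_{L^2}\ll R^{-\theta'}\|f\|_k$ for some $\theta'>0$.

Remove from $a_t\mu$ the exceptional set of lemma~\ref{dimension}, and convolve the rest with the normalized Haar measure on $\exp B(\rho/3)$. The result has density $O(\rho^{-\eta})$. Therefore
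\[
\Big|\int f\,d(a_t\mu)\Big|\ \ll\ \big(e^{-ct}+\rho R^n+\rho^{-\eta}R^{-\theta'}\big)\|f\|_k\,.
\]
Take $\eta=\theta'/4n$ and $R=\rho^{-1/2n}$.
\end{proof}

\section{Exponential decay}\label{sec:decay}

We now prove theorems \ref{main} and \ref{partial}. Until further notice $\tau$ is cuspidal. All implied constants are continuous seminorms in $\phi$. The exponents of decay do not depend on $\tau$ or $\phi$.

\begin{lem}\label{limit}
For $X\in\cC\setminus\{0\}$ there exist $\delta_0>0$ and $k$ such that
\[
|F_\phi(\exp(-tX-X')g)-F_{X,\phi}(g)|\ \ll\ e^{-\delta_0t}\,\|g\|^{2k}
\]
for all $t\ge0$, $g\in G$, and $X'$ in the face of $X$. The function $F_{X,\phi}$ is invariant under $\exp(\R X')$.
\end{lem}

\begin{proof}
Write $\psi=e^{2\pi i\xi}$, where $\xi:U\to\R$ is a rational homomorphism, integral on $\G_U$. Identify $\R$ with the upper unipotent subgroup of $SL(2,\R)$. We apply the last two sections to $H\times SL(2,\R)\to SL(N+2,\R)$, to $\G\times SL(2,\Z)$, and to the graph $U'$ of $\xi$. The cone is unchanged, since a stable subspace of $\R^{N+2}$ gives the same trace as its projection to $\R^N$. Let $L'$ be the resulting group and $\Lambda'$ its lattice.

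The group $L_X\times\R$ and the projection of $L'$ to $H$ have no algebraic characters, so they are observable. By minimality, $L'$ lies in $L_X\times\R$ and projects onto $L_X$. Consider the function $f(l,y)=e^{2\pi iy}\Phi(l^{-1}g)$ on $L'/\Lambda'$. By (\ref{cusp}), $\|f\|_k\ll\|g\|^{2k}$. Let $\mu$ be the translate by $\exp X'$ of the invariant measure on the closed orbit of $U'$. By lemmas \ref{nondiv} and \ref{hull}a), $\mu\in\cM$. By (\ref{sm2}), $\int f\,d(a_t\mu)=F_\phi(\exp(-tX-X')g)$. Proposition~\ref{equi} thus gives the estimate, with the mean value of $f$ in place of $F_{X,\phi}(g)$. That mean value has the stated invariance, because $X'\in\fl'$.

It remains to identify it. Either $L'=L_X\times\R$, or $L'$ is the graph of a homomorphism extending $\xi$. In the first case the mean value is zero. Moreover $\psi_X$ cannot exist, since $\psi_X(l)e^{-2\pi iy}$ would be a nontrivial character of $L'$ trivial on $U'$, contrary to lemma~\ref{hull}c). In the second case $\psi_X$ exists, and we are integrating $\psi_X(l)\Phi(l^{-1}g)$ over a finite cover of $L_X/(\G\cap L_X)$. The result is zero unless $\psi_X$ is trivial on $\G\cap L_X$. In every case it is $F_{X,\phi}(g)$, by (\ref{tauX}).
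\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
The identity component of $G$ is $\exp(\fa)\times G^1$, where $G^1$ is connected, has no nontrivial rational characters, and meets $\G_G$ in a lattice. By reduction theory, $\G_G\backslash G$ has a fundamental domain $\exp(\fa)\Sigma$, where $\Sigma$ lies in finitely many cosets of $G^1$ in the kernel of $\log$, and
\begin{equation}\label{moment}
\int_\Sigma\|g\|^{\epsilon_0}\,dg\ <\ \infty\qquad\text{for some }\epsilon_0>0\,.
\end{equation}

By lemma~\ref{cones}, there are finitely many rational $(\fg+\fu)$-stable subspaces $W$, and $c>0$, such that $\min_W\tr(X|W)\le-c\dist(X,\cC)$ on $\fa$. An integral Pl\"ucker vector $w$ of $W$ is fixed by $U$ and by $G^1$. For $h=u\exp(-X)g$, with $u\in U$ and $g\in\Sigma$, we get $\|h^{-1}w\|\ll e^{\tr(X|W)}$. Minkowski's theorem, (\ref{cusp}) and (\ref{sm2}) now give
\begin{equation}\label{off}
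|F_\phi(\exp(-X)g)|\ \ll_p\ e^{-p\dist(X,\cC)}\qquad(X\in\fa,\ g\in\Sigma,\ p\ge0).
\end{equation}
Let $\sum t_iX_i$, with $t_i\ge0$, be the point of $\cC$ nearest to $X$. Since $\cC$ contains no line, $\sum t_i$ is comparable to the norm of this point. Also
\begin{equation}\label{char}
|\chi_\nu(\exp(-X)g)|\ \le\ \exp\big(-\textstyle\sum_i t_i\re\nu(X_i)+|\nu|\dist(X,\cC)\big).
\end{equation}
So the integral in a) converges absolutely and locally uniformly in $\nu$.

As a function of $\phi$, that integral is a distribution on $G$. By (\ref{Fdef}), $F_{\ell(g)\phi}=r(g)F_\phi$, so replacing $\phi$ by $\ell(g)\phi$ multiplies the integral by $\chi_{-\nu}(g)$. A distribution with this property is a multiple of $\chi_{-\nu}\,dg$. This proves a).

Now suppose that $\phi$ satisfies
\begin{equation}\label{vanish}
F_{X,\phi}=0\qquad\text{for all }X\in\cC\setminus\{0\}.
\end{equation}
Let $X_0\in\cC$ be a unit vector and $X=tX_0+X''$, with $|X''|\le\epsilon t$. Apply lemma~\ref{limit} to $X_0$, at the point $\exp(-X'')g$. If $\epsilon$ is small enough, we get $|F_\phi(\exp(-X)g)|\ll e^{-\delta_0t/2}\|g\|^{2k}$. By compactness of the set of unit vectors in $\cC$, there are $\delta_1>0$ and $k$ such that
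\[
|F_\phi(\exp(-X)g)|\ \ll\ e^{-\delta_1|X|}\,\|g\|^{2k}\qquad(g\in\Sigma)
\]
on an open conic neighborhood of $\cC\setminus\{0\}$. Outside that neighborhood the same bound follows from (\ref{off}). A weighted geometric mean with (\ref{off}) gives, for some $\delta_2>0$ and all $p$,
\[
|F_\phi(\exp(-X)g)|\ \ll_p\ e^{-\delta_2|X|-p\dist(X,\cC)}\,\|g\|^{\epsilon_0}\,.
\]
By (\ref{moment}) and (\ref{char}), the integral (\ref{pairing}) then converges locally uniformly on the tube in b), if $\delta$ is small enough.

To prove b) we remove the limits by a differential operator, as in \cite{KR}. For any $\phi$, put $\phi'=\ell(X_1)\cdots\ell(X_m)\phi$. Then $F_{X,\phi'}=r(X_1)\cdots r(X_m)F_{X,\phi}$. The face of any $X\in\cC\setminus\{0\}$ contains some $X_i$, and $\fa$ is central. So $\phi'$ satisfies (\ref{vanish}), by the last assertion of lemma~\ref{limit}. In the domain of a),
\[
\int_{\G_G\backslash G}F_{\phi'}\,\chi_\nu\,dg\ =\ (-1)^m\,\nu(X_1)\cdots\nu(X_m)\,\cP(\tau,\nu)\int_G\phi\,\chi_{-\nu}\,dg\,.
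\]
The left hand side is holomorphic on the larger tube. At any given point, the last integral is nonzero for a suitable $\phi$. This proves b).

Suppose (\ref{crit}) holds, so that $F_{X_i,\phi}=0$ for all $i$ and $\phi$. Given $X\in\cC\setminus\{0\}$, choose $X_i$ in its face, and take $X'=t'X_i$ in lemma~\ref{limit}. As $t'\to\infty$, the first term tends to $F_{X_i,\phi}(\exp(-tX)g)=0$, by the same lemma for $X_i$. Letting $t\to\infty$ next, we find $F_{X,\phi}=0$. Thus every $\phi$ satisfies (\ref{vanish}). The integral converges on the larger tube, and (\ref{pairing}) persists there by the argument used for a).

Conversely, suppose that $F_{X_i,\phi}\neq0$. Choose a compact set $\Omega\subset\G_G\backslash G$ over which $|F_{X_i,\phi}|$ has positive integral. By lemma~\ref{limit}, the integral of $|F_\phi|$ over $\exp(-tX_i)\Omega$ has a positive limit. These sets leave every compact set, so $F_\phi$ is not integrable.
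\end{proof}

\begin{proof}[Proof of theorem \ref{partial}]
All cones now refer to $H_1$. A rational translate of a Siegel set of $G$ consists of elements $g=c\exp(-X)k$, where $c$ is rational and fixed, $X\in\ft$, and $k$ lies in a compact set. If $w$ is the Pl\"ucker vector of a rational $(\ft+\fu)$-stable subspace $W$, then $cw$ is rational and $U$-fixed. Hence $\|(ug)^{-1}cw\|\ll e^{\tr(X|W)}$. Let $u$ range over a compact set covering $\G_U\backslash U$. As in the proof of (\ref{off}), but using (\ref{cusp2}), we obtain
\[
|F_\phi(g)|\ \ll_p\ e^{C|X|-p\dist(X,\cC(\ft))}\,,
\]
with $C$ independent of $p$.

The Weyl average is the projection $\ft\to\fa$ through which $\chi_\nu$ factors. By lemma~\ref{cones}c), $\re\nu$ exceeds any given multiple of $|X|$ on $\cC(\ft)$ once the $\re\nu(X_i)$ are large. This gives convergence, and (\ref{pairing}) follows as before. If $\cC=\{0\}$, then $\cC(\ft)=\{0\}$, and the estimate is rapid decay; this part does not require $G$ to centralize $\fa$. The last assertion of the theorem follows from lemma~\ref{hull}f).
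\end{proof}

\begin{rem}\label{absolute}
Suppose $X\in\cC\setminus\{0\}$, and let $\Phi$ be any cusp form with $\Phi(e)\ne0$. By proposition~\ref{equi}, $\int_{U/\G_U}|\Phi(u^{-1}\exp(-tX)g)|^2\,du$ tends to a positive limit, uniformly for $g$ near $e$. Since $\Phi$ is bounded, the integral of $|\Phi(ug)|$ over $\G_U\backslash U\times\G_G\backslash G$ diverges. Thus $\cC=\{0\}$ is the exact range in which the double integral converges absolutely for all vectors of a cuspidal representation.
\end{rem}

\begin{rem}
The estimates of this section use only (\ref{sm2}) and (\ref{cusp}). The convergence criterion and the continuation therefore also hold for the Fourier coefficient (\ref{sm2}) of any smooth cusp form $\Phi$, with no open orbit. One replaces $F_{X,\phi}(g)$ by the $(L_X,\psi_X)$-period of $r(g)\Phi$, and uses $r(X_1)\cdots r(X_m)\Phi$ in place of $\phi'$.
\end{rem}

\section{The limits of the continuation}\label{sec:sharp}

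We return to the example (\ref{ex}). Write $\Delta(z)=\sum_{n\ge1}a_nn^{11/2}e^{2\pi inz}$, $g_y=\diag(y^{1/2},y^{-1/2})$ and $\chi_\nu(g_y)=y^\nu$. On the open cell $\R^k\subset Y$, the distribution $A_\psi\tau$ equals $\sum a_n^kn^{11k/2}e^{2\pi in(x_1+\dots+x_k)}$. We take a base point with $x_1+\dots+x_k=1$. Then
\[
(\pb A_\psi\tau)(\pm g_y)\ =\ \sum_{n\ge1}a_n^k\,n^{-k/2}\,(ny)^{6k}e^{2\pi iny}\,.
\]
After smoothing, we may integrate term by term for large $\re\nu$. Up to a nonzero constant,
\begin{equation}\label{unfold}
\cP(\tau,\nu)\ =\ (-2\pi i)^{-\nu}\,\Gamma(\nu+6k)\,D_k(\nu+k/2)\,,\qquad D_k(s)=\sum_{n\ge1}a_n^kn^{-s}\,.
\end{equation}

The Rankin-Selberg series $D_2$ has a pole at $s=1$. So for $k=2$ the pole allowed by theorem~\ref{main}b) occurs, and the pairing diverges. For $k=3$, every element of $\fu$ with all $x_j\ne0$ belongs to an $\mathfrak{sl}_2$-triple with neutral element in $\fa$. These triples generate the Lie algebra of $H$. Hence $\cC$ is a ray, $L_X=H$, and $\tau_X=0$ because cusp forms have mean zero. The pairing converges.

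To see that $D_3$ is not meromorphic on $\C$, we use the method of Kurokawa \cite{Ku}. Its Euler product is
\[
D_3(s)\ =\ L(s,\Sym^3\Delta)\prod_p\big(1+2a_pp^{-s}+p^{-2s}\big)\,.
\]
Let $M$ be a large integer. Modulo $x^M$, the polynomial $1+2a_px+x^2$ is a product of integral powers of the local factors of $\Sym^j\Delta$ in the variable $x^i$, for $1\le i<M$ and $0\le j\le i$. The exponents do not depend on $p$. By Deligne's bound, on $\re s>1/M$ the series $D_3(s)$ is therefore the product of $L(s,\Sym^3\Delta)$, of powers of the functions $L(is,\Sym^j\Delta)$, and of an absolutely convergent Euler product. The last factor vanishes at the zeros of each $1+2a_pp^{-s}+p^{-2s}$.

The symmetric powers of $\Delta$ are automorphic of level one \cite{NT}. So the $L$-functions just mentioned are meromorphic, and the standard count of zeros \cite[\S5.3]{IK} shows that together they have only $M^{O(1)}$ distinct zeros and poles in a fixed bounded subset of $\re s>0$. On the other hand, by the Sato-Tate law there are $\gg2^M/M$ primes $p\le2^M$ with $a_p\ge3/2$. For each of them, $1+2a_px+x^2$ has a root in $(-\frac12,-\frac14)$. It gives a zero with $1/M<\re s<2$ and imaginary part $\pi/\log p$. These zeros are distinct, and most of them cannot be cancelled.

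Letting $M\to\infty$, we find that $D_3$ has infinitely many zeros in a bounded set. Thus (\ref{unfold}) is not meromorphic on $\C$ for $k=3$. In particular $F_\phi$ does not decay rapidly when $\int\phi\,dg=1$, since the left hand side of (\ref{pairing}) would then be entire.

\end{document}
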